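\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness and range of BGP solutions]{Uniqueness and exact range of existence of balanced growth paths in a Boltzmann mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the balanced growth paths of the Boltzmann mean field game of Lucas and Moll for every increasing concave learning function $\al$ with $\al(0)=0$. Each such path has a Pareto tail $kx^{-1/\theta}$ with $\theta<1$. For given $\theta$ and $k$ there is at most one path, and there is one exactly when the discount rate satisfies $r_*<r<\theta\al'(0)/(1-\theta)$. The threshold obeys the optimal bounds $\theta^2\al(1)\le r_*<\theta\al(1)$. Existence was known for $r>\theta\al(1)$ and $\al'(0)=\infty$. For the model with knowledge diffusion we construct traveling waves for all growth rates between a critical one and the known upper bound.
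\end{abstract}

\maketitle

\section{Introduction}

\noindent Output per head in industrial economies has long followed a nearly exponential trend. Growth models are therefore studied through their balanced growth paths (BGP), the solutions whose shape stays fixed while their scale increases at a constant rate. In an endogenous model this rate results from the decisions of the agents. One then wants to know for which parameters balanced growth is possible, and whether the parameters determine its rate.

We answer both questions for the model of Lucas and Moll \cite{LM}. An agent with knowledge $z>0$ who searches for a fraction $s$ of the time produces $(1-s)z$ and meets other agents at rate $\al(s)$. On meeting someone who knows more, the agent adopts that person's level. Earnings are discounted at a rate $r>0$. The density $f$ of the agents and their value function $V$ solve the Boltzmann mean field game
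\begin{subequations}\label{e:bmfg}
\begin{align}
\partial_t f&=f\int_0^z\al(S(y,t))f(y,t)\,dy-\al(S)f\int_z^\infty f(y,t)\,dy,\\
rV-\partial_tV&=\max_{s\in[0,1]}\Big\{(1-s)z+\al(s)\int_z^\infty[V(y,t)-V(z,t)]f(y,t)\,dy\Big\},
\end{align}
\end{subequations}
where $S=S(z,t)$ is a maximiser.

Lucas and Moll computed BGP solutions numerically. Burger, Lorz and Wolfram treated special cases in \cite{BLW1} and the coupled problem in \cite{BLW2}, which is the closest earlier work. For smooth, strictly concave $\al$ with $\al'(0)=\infty$, they showed that a BGP solution with Pareto tail $kx^{-1/\theta}$ exists if $r>\theta\al(1)$. The constant $k$ is an output of their construction, and uniqueness is shown for each of the two equations separately. Other interaction laws and utilities are studied in \cite{BKW}.

Later work has mainly concerned the model with diffusion from \cite{ABLLM}. Papanicolaou, Ryzhik and Velcheva \cite{PRV} and Porretta and Rossi \cite{PR} constructed critical traveling waves. The second paper also provides waves for an interval of large speeds. The gap between the critical speed and this interval is pointed out as open in \cite{PR,BNRR}.

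Our main result, Theorem \ref{t:main}, lists all BGP solutions of \eqref{e:bmfg}. It gives a necessary and sufficient condition on $r$, uniqueness for every prescribed tail, and monotonicity of the growth rate in $r$ and $\theta$. No smoothness or strict concavity of $\al$ is needed. To our knowledge, neither uniqueness for the coupled system nor the exact range of $r$ was known for any non-constant $\al$ in the class of \cite{BLW2}. In the diffusive case, Theorem \ref{t:diff} closes the gap just mentioned, but we do not prove uniqueness there.

We work with the derivative of the value function, as in \cite{BLW2,PR}, and with the normalised benefit of search, as in \cite{PRV,BNRR}. We take the rank of an agent as the independent variable. It was observed in \cite{BNRR} that a strategy depending only on rank makes the equation for the distribution local. The main new step is a comparison principle for the coupled forward-backward system, which rests on a non-convex invariant region.

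Section \ref{s:bgp} defines BGP solutions and rewrites them in terms of rank. Section \ref{s:main} contains the comparison principle and the main theorem. Knowledge diffusion is the subject of Section \ref{s:diff}.

\section{Balanced Growth Paths}\label{s:bgp}

\noindent We insert $f=e^{-\ga t}\phi(x)$ and $V=e^{\ga t}v(x)$, with $x=ze^{-\ga t}$, into \eqref{e:bmfg} and integrate the first equation once. Writing
\[
\Phi(x)=\int_0^x\phi(y)\,dy,\qquad B(x)=\int_x^\infty[v(y)-v(x)]\phi(y)\,dy,
\]
we obtain the BGP system
\begin{subequations}\label{e:bgp}
\begin{align}
\ga x\phi(x)&=[1-\Phi(x)]\int_0^x\al(S(y))\phi(y)\,dy,\label{e:Phi}\\
(r-\ga)v(x)+\ga xv'(x)&=\max_{s\in[0,1]}\{(1-s)x+\al(s)B(x)\},\label{e:v}\\
S(x)&\in\operatorname*{arg\,max}_{s\in[0,1]}\{(1-s)x+\al(s)B(x)\}.
\end{align}
\end{subequations}
A \emph{BGP solution} is a solution $(\phi,v,S,\ga)$ in which $\ga>0$, $\phi$ is a probability density on $(0,\infty)$, $S$ is measurable, and $v\in C^1((0,\infty))$ satisfies $v\ge0$ and $\int v\phi<\infty$. The sign condition reflects that $v$ measures discounted earnings. Equation \eqref{e:Phi} is understood almost everywhere, and we identify functions that agree almost everywhere. The solution has the \emph{Pareto tail} $(\theta,k)$ if
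\[
\lim_{x\to\infty}x^{1/\theta}(1-\Phi(x))=k\in(0,\infty).
\]
Our only assumption is the following.
\begin{itemize}
\item[(A)] The learning function $\al:[0,1]\to[0,\infty)$ is continuous, concave and strictly increasing, and $\al(0)=0$.
\end{itemize}
In particular $\al'(0)\in[\al(1),\infty]$.

\subsection{Preliminaries}

For $I\ge0$ let $\sg(I)$ be the smallest maximiser of $1-s+\al(s)I$ on $[0,1]$. If $I_1<I_2$, every maximiser for $I_1$ is at most every maximiser for $I_2$. Hence $\sg$ is non-decreasing, and outside a countable set $\sg$ is continuous and the maximiser is unique. Moreover
\begin{equation}\label{e:sigma}
\sg(I)\le\al(1)I,\qquad \lim_{I\to\infty}\sg(I)=1,\qquad \sg(I)>0\iff I>1/\al'(0).
\end{equation}
If $B$ is $C^1$, the right-hand side $H(x)$ of \eqref{e:v} is locally Lipschitz. Freezing $s=S(x)$ gives a $C^1$ function that touches $H$ from below at $x$, so
\begin{equation}\label{e:env}
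H'=1-S+\al(S)B'\quad\text{a.e.}
\end{equation}

The \emph{rank} of an agent is $u=1-\Phi(x)$. Let $\C$ be the set of non-decreasing functions $\Sg:(0,1)\to[0,1]$. By Helly's theorem it is a compact convex subset of $L^1(0,1)$. Given $r>0$, $\theta\in(0,1)$ and $\Sg\in\C\setminus\{0\}$, we define
\begin{gather}
A=\al(\Sg),\quad \ga=\theta\int_0^1A\,dt,\quad q(u)=\frac1\ga\int_u^1A\,dt,\quad X(u)=\exp\int_u^{1/2}\frac{dt}{tq(t)},\notag\\
w(u)=\frac1{\ga q(u)}\int_u^1(1-\Sg(t))\Big(\frac{X(t)}{X(u)}\Big)^{r/\ga}\frac{dt}t,\qquad
I(u)=\frac1{X(u)}\int_0^u\frac{wX}{q}\,dt,\label{e:wI}
\end{gather}
and $T(\Sg)=\sg\circ I$. Here $X$ will be the knowledge level at rank $u$, and $w$ and $I$ will be $v'$ and $B/x$. Differentiation gives, almost everywhere,
\begin{gather}
\ga u(qw)'=rw-(1-\Sg),\qquad \ga uqw'=(r+uA)w-(1-\Sg),\label{e:w}\\
uqI'=I+uw.\label{e:I}
\end{gather}

\begin{lem}\label{l:basic}
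These functions are well defined and have the following properties.
\begin{enumerate}
\item[(i)] We have $(1-u)/\theta\le q\le1/\theta$. The function $X$ decreases from $\infty$ to $0$, the product $u^\theta X(u)$ has a finite positive limit at $0$, and
\[
\Big(\frac ut\Big)^\theta\le\frac{X(t)}{X(u)}\le\Big(\frac{u(1-t)}{t(1-u)}\Big)^\theta\qquad(t<u).
\]
\item[(ii)] The function $w$ is non-increasing, $0\le w\le1/r$, and
\[
w(u)\ge\frac{1-\Sg(t)}{r+A(t)}\big(1-(u/t)^{\theta r/\ga}\big)\qquad(u<t).
\]
\item[(iii)] We have $\frac{\theta}{1-\theta}uw(u)\le I(u)\le\frac{\theta}{(1-\theta)r}\frac u{1-u}$. If $\Sg\not\equiv1$, then $I$ is a $C^1$ bijection from $(0,1)$ onto $(0,\infty)$ with $\inf I'>0$.
\item[(iv)] $T(\Sg)\in\C$ depends continuously on $(r,\theta,\Sg)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $q$ is concave with $q(0)=1/\theta$ and $q(1)=0$. This gives the bounds on $q$, and hence those on $X$. The limits follow because $q$ is Lipschitz, so that $q=O(1-u)$ at $1$ and $1/q-\theta=O(u)$ at $0$. This part holds for every $\theta>0$.

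(ii) For $t\ge u$ put
\[
E(t)=\frac{q(t)}{q(u)}\Big(\frac{X(t)}{X(u)}\Big)^{r/\ga}=\exp\Big(-\int_u^t\frac{r+sA(s)}{\ga sq(s)}\,ds\Big),\qquad \omega(t)=\frac{1-\Sg(t)}{r+tA(t)}.
\]
Then $E$ decreases from $1$ to $0$, and $w(u)=\int_u^1\omega\,(-E')\,dt$. Since $\omega$ is non-increasing,
\[
\omega(t)(1-E(t))\le w(u)\le\omega(u).
\]
The right inequality and \eqref{e:w} give $w'\le0$ and $w\le1/r$. The left one gives the lower bound, as $E(t)\le(u/t)^{\theta r/\ga}$.

(iii) The bounds follow by inserting (i) and $w(u)\le w(t)\le1/r$ into \eqref{e:wI}. For the upper bound we use
\[
\int_0^u\Big(\frac{1-t}t\Big)^\theta\frac{dt}{1-t}\le\int_0^u\Big(\frac{1-t}t\Big)^\theta\frac{dt}{(1-t)^2}=\frac1{1-\theta}\Big(\frac u{1-u}\Big)^{1-\theta}.
\]
If $\Sg\not\equiv1$, then $w$ is bounded away from zero near $0$. So $I>0$, and $I'\ge\theta(I/u+w)$ has a positive lower bound. As $XI$ is non-decreasing and $X\to0$, we get $I\to\infty$ at $1$.

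(iv) Along a convergent sequence of data, $q$ converges uniformly and $X$ locally uniformly. Then $w$ and $I$ converge pointwise by dominated convergence, using (i). The limit $I$ is either strictly increasing or identically zero. In both cases $\sg$ is continuous at $I(u)$ for almost every $u$.
\end{proof}

We call $\Sg\in\C\setminus\{0\}$ an \emph{equilibrium for $(r,\theta)$} if $T(\Sg)=\Sg$, and we call $\ga$ its growth rate. We always take the representative $\Sg=\sg\circ I$. Since $T(1)=0$, an equilibrium is not identically $1$. Therefore
\begin{equation}\label{e:eq}
0<\ga<\theta\al(1),\qquad \lim_{u\to1}A(u)=\al(1).
\end{equation}

\subsection{Properties of Solutions}

The next lemma shows that BGP solutions are the equilibria with $\ga<r$, up to the unit in which knowledge is measured. The scaling invariance and the condition $\ga<r$ are familiar from the diffusive problem \cite{PRV,PR}.

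\begin{lem}\label{l:equiv}
Every BGP solution satisfies $\ga<r$ and has a Pareto tail with
\[
\theta=\ga\Big/\int_0^\infty\al(S)\phi\,dx\in(0,1).
\]
Moreover, there are an equilibrium $\Sg$ for $(r,\theta)$ with growth rate $\ga$ and a number $\ell>0$ such that, for $x=\ell X(u)$,
\begin{equation}\label{e:dict}
1-\Phi(x)=u,\quad S(x)=\Sg(u),\quad v'(x)=w(u),\quad v(0+)=\frac{\al(1)\ell}{r-\ga}\int_0^1\frac{wX}q\,dt.
\end{equation}
Conversely, for every equilibrium with $\ga<r$ and every $k>0$, exactly one $\ell$ makes \eqref{e:dict} a BGP solution with Pareto tail $(\theta,k)$.
\end{lem}

\begin{proof}
Let $W=1-\Phi$ and $\psi(x)=\int_0^x\al(S)\phi$. Equation \eqref{e:Phi} gives the linear equations $\ga xW'=-\psi W$ and $\ga x\psi'=\al(S)W\psi$. Neither function vanishes identically, so both are positive. Hence $\phi$ is positive and continuous. We have $B'=-v'W$, so by \eqref{e:v} and \eqref{e:env} the function $v'$ is locally Lipschitz and
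\begin{equation}\label{e:vprime}
\ga xv''+(r+\al(S)W)v'=1-S\quad\text{a.e.}
\end{equation}

\subsubsection*{The inequality $\ga<r$}
By \eqref{e:Phi} and \eqref{e:v},
\[
(\psi B)'=\phi\,\big(\al(S)B-\ga xv'\big)=\phi\,\big((r-\ga)v-(1-S)x\big).
\]
We also have $|\psi B|\le\al(1)\Phi\,(\int_x^\infty v\phi+vW)$. The function $v\phi$ is integrable, whereas $\phi/\Phi$ is not integrable at $0$ and $\phi/W$ is not integrable at $\infty$. So $v\Phi\to0$ along a sequence $x\to0$, and $vW\to0$ along a sequence $x\to\infty$. Along these sequences $\psi B\to0$, and thus
\[
(r-\ga)\int_0^\infty v\phi\,dx=\int_0^\infty(1-S)x\phi\,dx.
\]
Comparison with $s=0$ gives $xS(x)\le\al(1)\int v\phi$, so $S\to0$ at infinity. The right-hand side above is therefore positive. It follows that $r>\ga$, and also that $\int x\phi<\infty$.

\subsubsection*{The derivative $v'$}
With $\rho=r/\ga>1$, equation \eqref{e:vprime} integrates to
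\begin{equation}\label{e:vint}
x^\rho\psi(x)v'(x)=C_0+\frac1\ga\int_0^xy^{\rho-1}\psi(1-S)\,dy.
\end{equation}
Suppose $C_0\ne0$. On some interval $(0,\delta)$ the function $v'$ then has one sign, and $|v'|\Phi$ is at least a positive multiple of $x^{-\rho}$. This contradicts
\[
\int_0^\delta|v'|\Phi\,dx=\int_0^\delta|v(\delta)-v|\phi\,dx<\infty.
\]
Hence $C_0=0$ and $0\le v'\le1/r$. Thus $B=\int_x^\infty v'W$ is positive, $B/x$ is strictly decreasing, and $S=\sg(B/x)$ outside a countable set.

\subsubsection*{Change of variables}
It follows that $\Sg=S\circ W^{-1}$ belongs to $\C\setminus\{0\}$. With $\theta$ as in the statement and $u=W(x)$, we have $\psi=\ga q(u)$ and $dx/x=-du/(uq)$. So $x=\ell X(u)$ for some $\ell>0$. By Lemma \ref{l:basic}(i) there is a Pareto tail, with
\begin{equation}\label{e:k}
k^\theta=\ell\lim_{u\to0}u^\theta X(u).
\end{equation}
The finite mean forces $\theta<1$. Now \eqref{e:vint} reads $v'=w$, and $B=\int_x^\infty v'W$ reads $B=xI$. So $\Sg$ is an equilibrium. Letting $x\to0$ in \eqref{e:v} gives the value of $v(0+)$.

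\subsubsection*{The converse}
Determine $\ell$ from \eqref{e:k} and define $\Phi,S,v$ by \eqref{e:dict}. Equation \eqref{e:Phi} holds by the definition of $X$. The function $v$ is finite, positive and $\phi$-integrable because $\ga<r$, $0\le v'\le1/r$ and $\theta<1$. Fubini's theorem gives $B=xI$, so $S$ is a maximiser. The two sides of \eqref{e:v} agree at $0+$, and they have the same derivative by \eqref{e:env} and \eqref{e:w}.
\end{proof}

\section{Existence and uniqueness of BGP solutions}\label{s:main}

\noindent We first compare two equilibria and then construct them. The condition $\ga<r$ is imposed only at the end.

\subsection{A comparison principle}

Let $\Sg_i$ be an equilibrium for $(r_i,\theta_i)$, $i=1,2$. In the next two lemmas we assume
\begin{equation}\label{e:order}
r_1\le r_2,\qquad\theta_1\ge\theta_2,\qquad\ga_1\le\ga_2.
\end{equation}
We write $y^\pm=\max(\pm y,0)$ and set
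\[
a=I_2-I_1,\qquad d=w_2-w_1,\qquad p=q_1-q_2,\qquad b=q_1d-w_2p^+.
\]
These functions are locally Lipschitz on $(0,1)$. The function $p$ is continuous on $[0,1]$, with $p(0)\le0$ and $p(1)=0$. The differences $\Delta\Sg=\Sg_2-\Sg_1$ and $\Delta A=A_2-A_1$ are non-negative where $a\ge0$ and non-positive where $a\le0$.

\begin{lem}\label{l:ineq}
There is a non-negative $\mu\in L^1(0,1)$ with $|\Delta\Sg|+|\Delta A|\le\mu|a|$. Moreover, almost everywhere,
\begin{align}
\ga_1p'&\le\Delta A,\quad\text{with equality if }\ga_1=\ga_2,\label{e:p}\\
q_1a'&=a/u+d+I_2'\,p,\label{e:a}\\
\ga_1ub'&\ge r_1d+\Delta\Sg+uw_2\,\Delta A\,\mathbf 1_{\{p\le0\}}.\label{e:b}
\end{align}
\end{lem}

\begin{proof}
Let $G=\sg+\al\circ\sg$, which is bounded and non-decreasing. Put $\mu=|G(I_2)-G(I_1)|/|a|$ where $a\ne0$, and $\mu=0$ elsewhere. Let $m>0$ be a lower bound for $I_1'$ and $I_2'$. A number $\iota>0$ lies between $I_1(u)$ and $I_2(u)$ exactly when $u$ is in the interval $J_\iota$ with endpoints $I_1^{-1}(\iota)$ and $I_2^{-1}(\iota)$. On that interval $|a|=|I_1-\iota|+|I_2-\iota|\ge m|J_\iota|$. By Tonelli's theorem,
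\[
\int_0^1\mu\,du\le\int_{(0,\infty)}\int_{J_\iota\cap\{a\ne0\}}\frac{du}{|a|}\,dG(\iota)\le\frac{1+\al(1)}m.
\]

Inequality \eqref{e:p} follows from $p'=A_2/\ga_2-A_1/\ga_1$, and \eqref{e:a} follows from \eqref{e:I}. For \eqref{e:b} we use \eqref{e:w} and the fact that $w_2$ and $q_2w_2$ are non-increasing. On $\{p>0\}$ we have $b=q_2w_2-q_1w_1$ and
\[
\ga_1u(q_2w_2)'\ge\ga_2u(q_2w_2)'=r_2w_2-(1-\Sg_2).
\]
Almost everywhere on $\{p\le0\}$ we have $b'=(q_1w_2)'-(q_1w_1)'$ and $\ga_1q_1\le\ga_2q_2$, so
\[
\ga_1u(q_1w_2)'\ge\ga_2uq_2w_2'-uA_1w_2=r_2w_2-(1-\Sg_2)+uw_2\,\Delta A.
\]
In both cases we subtract $\ga_1u(q_1w_1)'=r_1w_1-(1-\Sg_1)$ and use $r_2\ge r_1$.
\end{proof}

Neither of the two regions in the next lemma needs to be invariant on its own, but their union is.

\begin{lem}\label{l:region}
At every $u\in(0,1)$ at least one of the following holds:
\[
\text{\rm(I)}\quad a\le0\ \text{ and }\ p\le0,\qquad\qquad\text{\rm(II)}\quad a\ge0\ \text{ and }\ b\ge0.
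\]
\end{lem}

\begin{proof}
Suppose that the open set where both fail has a component $(u_0,u_1)$. On this component,
\begin{equation}\label{e:fail}
a>0\ \Rightarrow\ b<0,\qquad\qquad a<0\ \Rightarrow\ p>0.
\end{equation}
We work on $J=(u_0,u_0+\delta)$. The letter $C$ denotes constants that are independent of $\delta$ for small $\delta$. There are two cases.

\emph{Case 1: $u_0=0$, or {\rm(I)} holds at $u_0$.} Let $M=\sup_Jp^+$. Where $a>0$, \eqref{e:fail} gives $q_1d\le w_2p^+$. The derivative $I_2'$ is bounded on $J$ by \eqref{e:I} and Lemma \ref{l:basic}. Since $X_1'=-X_1/(uq_1)$, equation \eqref{e:a} yields
\[
(X_1a^+)'\le CMX_1\quad\text{a.e. on }J.
\]
We have $X_1a^+\to0$ as $u\downarrow u_0$. For $u_0=0$ this holds because $X_1a=O(u^{1-\theta_1})$. Also $\int_{u_0}^uX_1\,dt\le CX_1(u)$ by Lemma \ref{l:basic}(i). Hence $a^+\le CM$ on $J$.

Now \eqref{e:p} and $p(u_0)\le0$ give $M\le CM\int_J\mu$. For small $\delta$ this forces $M=0$, and then $a^+=0$. So (I) holds on $J$, a contradiction.

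\emph{Case 2: $u_0>0$ and {\rm(II)} holds at $u_0$.} We use $q_1d\ge b$. Where $a<0$ we have $p>0$, so \eqref{e:a} gives $q_1a'\ge a/u+b/q_1$. Together with \eqref{e:b} this shows
\[
(a^-)'\le C(a^-+b^-),\qquad(b^-)'\le C(b^-+\mu a^-)\quad\text{a.e. on }J.
\]
Both $a^-$ and $b^-$ vanish at $u_0$. By Gronwall's lemma (II) holds on $J$, again a contradiction.
\end{proof}

\begin{thm}\label{t:comp}
Let $\Sg_i$ be equilibria for $(r_i,\theta_i)$ with $r_1\le r_2$ and $\theta_1\ge\theta_2$. Then $\ga_1\ge\ga_2$. If the parameters coincide, then $\Sg_1=\Sg_2$.
\end{thm}

\begin{proof}
Suppose $\ga_1<\ga_2$, so that \eqref{e:order} holds. By \eqref{e:eq} we have $q_i\sim\al(1)(1-u)/\ga_i$ as $u\to1$. Hence $\{p>0\}$ has a component of the form $(u_0,1)$, and $p(u_0)\le0$. On this component (II) holds by Lemma \ref{l:region}, and \eqref{e:b} gives
\[
\ga_1ub'\ge r_1d=r_1\,\frac{b+w_2p}{q_1}\ge0.
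\]
So $b$ is non-negative and non-decreasing there. It tends to $0$ as $u\to1$, because the $q_i$ do. Thus $b=0$ on $(u_0,1)$, and the displayed inequality gives $w_2=0$ and $d=0$. By \eqref{e:w}, $\Sg_1=\Sg_2=1$ on $(u_0,1)$. But then
\[
p(u_0)=\al(1)(1-u_0)\Big(\frac1{\ga_1}-\frac1{\ga_2}\Big)>0,
\]
a contradiction. This proves $\ga_1\ge\ga_2$.

If the parameters coincide, symmetry gives $\ga_1=\ga_2$. On a component of $\{p>0\}$ we have (II), hence $\ga_1p'=\Delta A\ge0$. This is impossible, since $p$ vanishes at the right endpoint. So $q_1\le q_2$, and by symmetry $q_1=q_2$. Differentiating gives $A_1=A_2$, and $\al$ is injective.
\end{proof}

\subsection{Existence of equilibria}

We set
\[
r^*(\theta)=\frac{\theta\al'(0)}{1-\theta}\in(\theta\al(1),\infty].
\]

\begin{lem}\label{l:exist}
An equilibrium for $(r,\theta)$ exists if and only if $r<r^*(\theta)$. It depends continuously on $(r,\theta)$, and so does its growth rate.
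\end{lem}

\begin{proof}
We treat necessity first, then exclude degenerate limits, and finally apply Schauder's theorem.

\subsubsection*{Necessity}
Let $\Sg$ be an equilibrium with $r\ge r^*(\theta)$, and put $u_0=\inf\{u:\Sg(u)>0\}<1$. On $(0,u_0)$ we have $q=1/\theta$. With $w\le1/r$ and the convention $I(0)=0$, formula \eqref{e:wI} gives
\[
I(u_0)\le\frac{\theta u_0}{(1-\theta)r}<\frac1{\al'(0)}.
\]
By continuity and \eqref{e:sigma}, $\Sg$ vanishes slightly beyond $u_0$, a contradiction.

\subsubsection*{Non-degeneracy}
Let $(r_j,\theta_j)\to(r,\theta)$ with $0<r<r^*(\theta)$ and $\theta\in(0,1)$. Let $\Sg_j\in\C\setminus\{0\}$ satisfy $\Sg_j\ge T(\Sg_j)$ for these parameters. We claim that $0$ is not a limit point of $(\Sg_j)$.

Otherwise, along a subsequence, $\ga_j\to0$ and $\Sg_j\to0$ pointwise. Lemma \ref{l:basic}(ii) gives $w_j(u)\to1/r$ for every $u\in(0,1)$. By Lemma \ref{l:basic}(iii), for $u$ close to $1$,
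\[
\liminf_jI_j(u)\ge\frac{\theta u}{(1-\theta)r}>\frac1{\al'(0)}.
\]
For such $u$, \eqref{e:sigma} gives $\liminf_j\Sg_j(u)>0$, a contradiction.

\subsubsection*{Existence and continuity}
For $\varepsilon\in(0,1)$ the map $\Sg\mapsto\max\{T(\Sg),\varepsilon\}$ sends the compact convex set $\{\Sg\in\C:\Sg\ge\varepsilon\}$ continuously into itself. It has a fixed point by Schauder's theorem. As $\varepsilon\to0$, a subsequence of these fixed points converges. The limit is non-zero by the claim, and it is an equilibrium by Lemma \ref{l:basic}(iv).

In the same way, every limit point of equilibria for $(r_j,\theta_j)\to(r,\theta)$ is an equilibrium for $(r,\theta)$. That equilibrium is unique by Theorem \ref{t:comp}, which proves continuity.
\end{proof}

\subsection{Classification of BGP solutions}

It remains to decide when the growth rate of the equilibrium is less than $r$.

\begin{thm}\label{t:main}
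Assume {\rm(A)}. Every BGP solution has a Pareto tail $(\theta,k)$ with $\theta\in(0,1)$. For each $\theta\in(0,1)$ there is a number $r_*(\theta)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $r,k>0$. System \eqref{e:bgp} has a BGP solution with Pareto tail $(\theta,k)$ if and only if
\[
r_*(\theta)<r<\frac{\theta\al'(0)}{1-\theta}.
\]
In particular, the condition is $r>r_*(\theta)$ when $\al'(0)=\infty$.
\item[(ii)] This solution $(\phi,v,S,\ga)$ is unique.
\item[(iii)] Its growth rate $\ga$ is independent of $k$, continuous in $(r,\theta)$, non-increasing in $r$ and non-decreasing in $\theta$. It tends to $r_*(\theta)$ as $r\downarrow r_*(\theta)$.
\item[(iv)] We have $\theta^2\al(1)\le r_*(\theta)<\theta\al(1)$, with equality on the left if and only if $\al$ is linear.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is part of Lemma \ref{l:equiv}. Fix $\theta$, and for $0<r<r^*(\theta)$ let $\ga(r)$ be the growth rate of the unique equilibrium. By Theorem \ref{t:comp} and Lemma \ref{l:exist}, $\ga(r)$ is positive, continuous and non-increasing. So $r-\ga(r)$ is continuous, strictly increasing, and negative for small $r$. By \eqref{e:eq} it is positive at $r=\theta\al(1)<r^*(\theta)$. It therefore has exactly one zero $r_*<\theta\al(1)$, and $\ga(r)<r$ if and only if $r>r_*$. Statements (i)--(iii) now follow from Lemmas \ref{l:equiv} and \ref{l:exist} and Theorem \ref{t:comp}.

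For the lower bound in (iv), take the equilibrium with $r=\ga=r_*$ and put
\[
B_0=\int_0^1\frac{wX}q\,du,\qquad Y=\int_0^1(1-\Sg)X\,du.
\]
Both numbers are positive. They are finite because $B_0=\int_0^\infty w\,u\,dx$ in the variable $x=X(u)$, and $\theta<1$. In this variable, \eqref{e:env}, \eqref{e:w} and \eqref{e:I} show that $X(1-\Sg+AI)-\ga Xw$ has derivative $(r-\ga)w=0$. Letting $u\to1$ to find its value, we get
\[
X(1-\Sg+AI)-\ga Xw=\al(1)B_0.
\]
Fubini's theorem gives $\int_0^1AXI\,du=\ga\int_0^1Xw\,du$. Integrating the last identity in $u$ therefore yields $Y=\al(1)B_0$. On the other hand, \eqref{e:wI} with $r=\ga$ gives
\[
\ga B_0=\int_0^1(1-\Sg(t))X(t)\Big(\frac1t\int_0^t\frac{du}{q(u)^2}\Big)dt\ge\theta^2Y.
\]
Hence $r_*\ge\theta^2\al(1)$.

Equality holds if and only if $q=1/\theta$ on $\{\Sg<1\}$, that is, $\Sg\in\{0,1\}$ almost everywhere. Since $I$ maps onto $(0,\infty)$, this means that $\sg$ jumps directly from $0$ to $1$. At such a jump both $0$ and $1$ are maximisers, so the concave function $\al$ is linear. Conversely, for linear $\al$ the function $\sg$ takes only the values $0$ and $1$.
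\end{proof}

\begin{rem}
The upper bound in {\rm(iv)} is also optimal. Take $\al(s)=\al_1s^n$, fix $r<\theta\al_1$, and let $n\downarrow0$. The equilibrium is
\[
\Sg_n=\min\{1,(n\al_1I_n)^{1/(1-n)}\}.
\]
The upper bound in Lemma \ref{l:basic}{\rm(iii)} gives $\Sg_n\to0$ pointwise. The lower bounds in {\rm(ii)} and {\rm(iii)} of that lemma then keep $I_n(u)$ away from zero. So $A_n=\al_1\Sg_n^n\to\al_1$ and $\ga_n\to\theta\al_1>r$. Hence $r_*\to\theta\al_1$. The condition $r>\theta\al(1)$ of \cite{BLW2} is thus never sharp for a fixed $\al$, although $\theta\al(1)$ is the best bound in terms of $\theta$ and $\al(1)$ alone.
\end{rem}

\begin{rem}
For $\al(s)=\al_1s$ the equilibrium is $\mathbf 1_{(u_0,1)}$, and $\ga=\theta\al_1(1-u_0)$. On $(0,u_0)$ we have $q=1/\theta$ and $rw=1-(u/u_0)^{\theta r/\ga}$. The switching condition $I(u_0)=1/\al_1$ gives
\[
\ga=\frac{\theta\,(\theta\al_1-(1-\theta)r)}{1-\theta+\theta^2}.
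\]
So $0<\ga<r$ exactly when $\theta^2\al_1<r<\theta\al_1/(1-\theta)$, in agreement with Theorem \ref{t:main}.
\end{rem}

\section{Growth rates under knowledge diffusion}\label{s:diff}

\noindent We now let knowledge also follow the geometric Brownian motion $dZ=\sqrt{2\nu}\,Z\,d\mathcal W$, as in \cite[Section 4]{BLW2}. In the variable $y=\log x$, the functions $W=1-\Phi$ and $w=v_x$ of a BGP solution satisfy
\begin{subequations}\label{e:diff}
\begin{align}
&\nu W''+(\ga+\nu)W'+W\int_{-\infty}^y\al(S)(-W')\,dt=0,\label{e:dW}\\
&-\nu w''+(\ga-\nu)w'+(r+\al(S)W)w=1-S,\label{e:dw}\\
&S=\sg(I),\qquad I(y)=\int_y^\infty e^{t-y}wW\,dt<\infty.\label{e:dI}
\end{align}
\end{subequations}
A \emph{wave} is a solution with $W,w\in W^{2,\infty}_{\rm loc}(\R)$, $W'<0$, $W(-\infty)=1$, $W(\infty)=0$ and $w$ bounded. It is \emph{critical} if
\[
\ga+\nu=2\Big(\nu\int_\R\al(S)(-W')\,dy\Big)^{1/2}.
\]
This is the traveling wave system of \cite{PR}, with diffusivity $\nu$, speed $\ga+\nu$ and discount rate $r+\nu$. As there, a wave with $\ga<r$ gives a BGP solution, with value function
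\[
v=\frac{e^y}{r-\ga}\big(1-S+\al(S)I-\ga w+\nu w'\big).
\]

Porretta and Rossi \cite{PR} treat smooth, strictly concave $\al$ with $\al'(0)=\infty$ and $\al'(1)>0$. They show that $\nu<\ga<\al(1)$ is necessary. They construct a critical wave with $\ga<2\sqrt{\nu\al(1)}-\nu$, and waves for all $\ga\in[2\sqrt{\nu\al(1)}-\nu,\al(1))$. They also conjecture that non-critical waves exist below this interval. Rank variables give a short proof.

\begin{thm}\label{t:diff}
Assume {\rm(A)}, $r>0$ and $0<\nu<\al(1)$. There is $\ga_c\in(\nu,2\sqrt{\nu\al(1)}-\nu)$ such that \eqref{e:diff} has a critical wave for $\ga=\ga_c$ and a non-critical wave for every $\ga\in(\ga_c,\al(1))$.
\end{thm}

\begin{proof}
We define a map $\mathcal T$ with values in $\C$ on the set $\mathcal D=([0,1]\times\C)\setminus\{(1,1)\}$, and follow its fixed points as the first variable changes. For $(\lambda,\Sg)\in\mathcal D$ let $\psi(u)=\int_u^1\al(\Sg)\,dt$ and $\bar A=\psi(0)$. If $\bar A\ge\nu$, put
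\[
\theta=\max\big\{\lambda,\sqrt{\nu/\bar A}\big\}\le1,\qquad c=\theta\bar A+\nu/\theta,\qquad\ga=c-\nu.
\]
Then $1/\theta$ is the smaller root of $\nu m^2-cm+\bar A=0$.

\subsubsection*{The distribution}
For $S=\Sg(W)$, equation \eqref{e:dW} is the local KPP equation $\nu W''+cW'+W\psi(W)=0$. We recall the classical phase plane construction. Writing $-W'=h(W)$ and $P=h^2/2$, we solve
\[
\nu P'=c\sqrt{2P^+}-u\psi(u),\qquad P(1)=0.
\]
The right-hand side is continuous, sublinear and non-decreasing in $P$. So there is exactly one solution on $[0,1]$, and it depends continuously on $(c,\psi)$.

At a point of $(0,1)$ where $P\le0$ we would have $P'<0$, which is incompatible with $P(1)=0$. Where $h>u/\theta$ we would have $\nu h'>c-\theta\bar A=\nu/\theta$, which is incompatible with $h(1)=0$. Also $-\nu P'\le\al(1)(1-u)$. Hence $0<h\le\min\{u/\theta,C(1-u)\}$ on $(0,1)$.

The problem $W'=-h(W)$, $W(0)=1/2$ therefore defines a decreasing bijection $W:\R\to(0,1)$. It depends continuously on $(\lambda,\Sg)$, locally uniformly in $y$, and
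\begin{equation}\label{e:low}
W(y)\ge\tfrac12e^{-y/\theta}\qquad(y\ge0).
\end{equation}
The ratio $Q=-W'/W>0$ solves $\nu Q'=\psi(W)-cQ+\nu Q^2$. Fix $0<m<1/\theta$. Once $W$ is small, the right-hand side has a positive lower bound for $Q\in[0,m]$. Thus $Q\ge m$ for large $y$, and
\begin{equation}\label{e:up}
W(y)\le Ce^{-my},
\end{equation}
with $C$ locally uniform in $(\lambda,\Sg)$.

\subsubsection*{The map and its continuity}
By the maximum principle, \eqref{e:dw} with $S=\Sg(W)$ has a unique bounded solution, and $0\le w\le1/r$. If $\Sg\not\equiv1$, the same principle gives $w>0$ and $\liminf_{y\to\infty}w>0$. By interior estimates and uniqueness, $w$ depends continuously on $(\lambda,\Sg)$, locally uniformly in $y$. Define $I$ by the integral in \eqref{e:dI}, and set
\[
\mathcal T(\lambda,\Sg)=\begin{cases}\sg\circ I\circ W^{-1}&\text{if }\bar A\ge\nu\text{ and }\theta<1,\\1&\text{otherwise.}\end{cases}
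\]

If $\theta<1$, then \eqref{e:up} with $m>1$ shows that $I$ is finite and depends continuously on $(\lambda,\Sg)$. As $I'=-I-wW$, it is strictly decreasing or identically zero. So $\mathcal T$ takes values in $\C$ and is continuous at such points.

If $\theta=1$, then $\Sg\not\equiv1$, because $\al(1)>\nu$ and $(1,1)\notin\mathcal D$. So $I\equiv\infty$ by \eqref{e:low}. By Fatou's lemma $I\to\infty$ locally uniformly as such a point is approached, and hence $\mathcal T\to1$. Thus $\mathcal T$ is continuous on $\mathcal D$.

\subsubsection*{Fixed points}
Let $\mathcal T(\lambda,\Sg)=\Sg$. If $\Sg\equiv1$, then $\theta<1$ and $w=0$, so $\mathcal T(\lambda,\Sg)=0$, which is absurd. Hence $\nu<\bar A<\al(1)$ and $\theta<1$, and $(W,w)$ is a wave. It is critical exactly when $\theta=\sqrt{\nu/\bar A}$, and in that case $\Sg$ is also a fixed point for $\lambda=0$.

In particular there is no fixed point with $\lambda=1$. By compactness and continuity, fixed points with $\lambda\to1$ must therefore satisfy $\Sg\to1$, and so $\ga\to\al(1)$.

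\subsubsection*{Continuation}
We use the following form of the Leray--Schauder continuation theorem \cite{LS,Br}. If $\C$ is a non-empty compact convex subset of a Banach space and $\mathcal T:[0,\lambda_1]\times\C\to\C$ is continuous, then the set $\{(\lambda,\Sg):\mathcal T(\lambda,\Sg)=\Sg\}$ has a connected subset that meets both $\{\lambda=0\}$ and $\{\lambda=\lambda_1\}$.

The fixed points with $\lambda=0$ thus form a non-empty compact set. On it, $\ga=2\sqrt{\nu\bar A}-\nu$ attains a maximum $\ga_c$, which lies in the stated interval. Given $\ga_0\in(\ga_c,\al(1))$, choose $\lambda_1<1$ so that all fixed points with $\lambda=\lambda_1$ have $\ga>\ga_0$. The continuous function $\ga$ then takes the value $\ga_0$ on the connected set. The corresponding wave is not critical, by the maximality of $\ga_c$.
\end{proof}

\section{Conclusion}

\noindent Without diffusion, the tail of the knowledge distribution determines the balanced growth path, and the admissible discount rates form exactly the interval in Theorem \ref{t:main}. With diffusion, every growth rate from a critical one up to $\al(1)$ is carried by a traveling wave, which is a BGP solution when $\ga<r$. We have not shown that these waves are unique, nor excluded waves with $\ga<\ga_c$. The expectation of \cite{PRV,BNRR} that the set of all speeds is an interval is therefore confirmed only from $\ga_c$ upward. Convergence of time-dependent solutions to a balanced growth path is not addressed here.

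\begin{thebibliography}{99}

\bibitem{ABLLM} Y. Achdou, F. J. Buera, J.-M. Lasry, P.-L. Lions and B. Moll, Partial differential equation models in macroeconomics, \emph{Phil. Trans. R. Soc. A} 372 (2014), 20130397.

\bibitem{BNRR} H. Berestycki, A. Novikov, J.-M. Roquejoffre and L. Ryzhik, Diffusion of knowledge and the lottery society, arXiv:2409.11479.

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{BKW} M. Burger, L. Kanzler and M.-T. Wolfram, Boltzmann mean-field game model for knowledge growth: limits to learning and general utilities, arXiv:2209.04677.

\bibitem{BLW1} M. Burger, A. Lorz and M.-T. Wolfram, On a Boltzmann mean field model for knowledge growth, \emph{SIAM J. Appl. Math.} 76 (2016), 1799--1818.

\bibitem{BLW2} M. Burger, A. Lorz and M.-T. Wolfram, Balanced growth path solutions of a Boltzmann mean field game model for knowledge growth, \emph{Kinet. Relat. Models} 10 (2017), 117--140; arXiv:1602.01423.

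\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{LM} R. E. Lucas and B. Moll, Knowledge growth and the allocation of time, \emph{J. Political Econ.} 122 (2014), 1--51.

\bibitem{PRV} G. Papanicolaou, L. Ryzhik and K. Velcheva, Traveling waves in a mean field learning model, \emph{Nonlinearity} 34 (2021); arXiv:2002.06287.

\bibitem{PR} A. Porretta and L. Rossi, Traveling waves for a nonlocal KPP equation and mean-field game models of knowledge diffusion, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 947--1007.

\end{thebibliography}

\end{document}
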